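# Edge inducibility by removing a leaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chao, Cohen Antonir, Li and Yu showed that the edge inducibility of a graph whose only fractional perfect matching is a perfect matching lies, after normalization, between two vertex inducibilities. Their theorem implies that edge inducibility is at least as hard as ordinary inducibility. We prove it in half a page, by an induction that deletes one leaf. We also give short proofs of its applications, disprove their conjecture $\operatorname{eind}(P_6)=5/372$, and replace their entropy argument for $C_5$ by Cauchy–Schwarz.

## 1. The theorem and what is new

Let $N(G,F)$ be the number of vertex sets of $F$ that induce $G$. The *inducibility* $\operatorname{ind}(G)$ is the limit of $\max_{v(F)=n}N(G,F)/\binom n{v(G)}$ [PG]. For $G$ without isolated vertices, let $\rho(G,m)=\max_{e(F)=m}N(G,F)$. This quantity was introduced independently in [CCLY] and [WZL]. The *edge inducibility* is
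$$\operatorname{eind}(G)=\limsup_{m\to\infty}\frac{|\operatorname{Aut}G|\,\rho(G,m)}{(2m)^{\alpha^*(G)}},$$
where $\alpha^*$ is the fractional independence number.

From now on, $G$ has a perfect matching $M$ with $k\ge1$ edges. Then $\alpha^*(G)=k$: the constant weight $1/2$ is feasible, and each edge of $M$ carries total weight at most $1$. Put
$$c(G)=\limsup_{m\to\infty}\frac{\rho(G,m)}{m^k}=\frac{2^k\operatorname{eind}(G)}{|\operatorname{Aut}G|}.$$

A *matched graph* is a finite simple graph with a distinguished perfect matching. We call the matching edges *pairs* and the other edges *links*, and write $v'$ for the partner of $v$. A matched graph is *acyclic* if no closed walk alternates cyclically between pairs and links. The walk may repeat vertices and edges. A *copy* of $(G,M)$ is a set of $k$ pairs that induces a matched graph isomorphic to $(G,M)$.

Let $I(n)$ be the largest number of copies in a matched graph with $n$ pairs, and $A(n)$ the largest number in an acyclic one. Set
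$$\operatorname{ind}(G,M)=\lim_{n\to\infty} I(n)\Big/\binom nk,\qquad \operatorname{aind}(G,M)=\lim_{n\to\infty} A(n)\Big/\binom nk .$$
Deleting a random pair shows that both ratios are non-increasing, so the limits exist.

**Theorem 1** ([CCLY, Theorem 4.12]). *For every graph $G$ with a perfect matching $M$ of size $k$,*
$$\operatorname{aind}(G,M)\ \le\ \frac{2^k\,k!}{|\operatorname{Aut}G|}\operatorname{eind}(G)\ \le\ \operatorname{ind}(G,M).$$

The statement in [CCLY] assumes that $M$ is the unique fractional perfect matching, which the proof does not need.

It is also phrased using *local digraphs*. These are loopless multigraphs with a sign at each end of each edge, where an isomorphism may reverse all signs at any vertex. To translate, split each vertex $v$ into a pair $v^+v^-$ and attach each edge-end according to its sign. Their $\operatorname{ldg}(G,M)$ becomes $(G,M)$, its induced copies become our copies, and locally directed closed walks become alternating closed walks. Merging parallel links destroys no copy and does not affect acyclicity. So the two outer terms in Theorem 1 are exactly theirs.

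**The previous proof.** The only proof I know is the original one. Its work lies in the lower bound, which has four steps:

1. Construct a directed double cover of the host and prove that it is acyclic (Definition 4.4, Proposition 4.6).
2. Sort the cover topologically and extract a signed ordering of the host (Definition 4.7, Proposition 4.8).
3. Change the signs to agree with this ordering and convert the host into a graph.
4. Blow up this graph using a different rational exponent at each position of the ordering.

**What is new.** Lemma 2 replaces these four steps with one induction. Its only structural input is that a nonempty acyclic matched graph has a leaf. The proof of Theorem 1 uses no double cover, ordering, signs or exponents. The idea of using an unbalanced blow-up comes from [CCLY], as does the easy upper bound, which here becomes a blow-up as well. Leaf removal is a classical tool for matchings [KS, LM].

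Section 2 contains the whole proof of Theorem 1 and of the hardness theorem. Sections 3 and 4 are supplements. They reprove the other new theorems in the introduction of [CCLY], with two improvements.

- A construction on five pairs gives $\operatorname{eind}(P_6)\ge 37/2751>5/372$. The value $5/372$ was the best previous lower bound known to me, and was conjectured to be exact [CCLY, Conjecture 6.3].
- An elementary count gives $\operatorname{eind}(C_5)\le1/16$, where the entropy proof in [CCLY] gives $1/\sqrt{250}$. The contribution here is only the short proof. Xu [X] has determined the exact value $3/(40\sqrt5)$ using a computer-assisted flag algebra certificate.

No result from the references is used in the proofs.

## 2. Proof of the main theorem

A *blow-up* replaces each vertex $v$ by an independent set of some size $s(v)$, called its class, and each edge by a complete bipartite graph. The next lemma says that the links of an acyclic matched graph can be made to cost almost nothing.

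**Lemma 2.** *Let $H$ be an acyclic matched graph with $n$ pairs, and let $\varepsilon>0$. For arbitrarily large integers $T$, there is a blow-up of $H$ with fewer than $(n+\varepsilon)T$ edges in which $s(v)s(v')=T$ for all $v$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial.

Some vertex $v$ meets no link, and so is a leaf. Otherwise we could choose $v_1,v_2,\dots$ with $v_{i+1}$ linked to $v_i'$, and a repetition $v_i=v_j$ would close an alternating walk.

By induction, $H-\{v,v'\}$ has a blow-up with all pair products equal to some $T$ and with $e<(n-1+\varepsilon)T$ edges. Multiply all its class sizes by an integer $q$, and set
$$s(v')=1,\qquad s(v)=q^2T .$$
Every pair now has product $q^2T$. The links at $v'$ contribute $O(q)$ edges, so the total number of edges is $q^2e+q^2T+O(q)$. This is less than $(n+\varepsilon)q^2T$ for all large $q$. ∎

*Proof of Theorem 1.* The middle term equals $k!\,c(G)$, so it suffices to show that, for all $n,m\ge1$,
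$$A(n)\le c(G)\,n^k\qquad\text{and}\qquad \rho(G,m)\le I(m).$$

For the first inequality, apply Lemma 2 to an acyclic $H$ with $n$ pairs and $A(n)$ copies. Choosing one vertex from each of the $2k$ classes of a copy gives an induced $G$. So the blow-up has at least $A(n)T^k$ induced copies of $G$, and between $nT$ and $(n+\varepsilon)T$ edges. As $T$ is arbitrarily large, $c(G)\ge A(n)/(n+\varepsilon)^k$. Let $\varepsilon\to0$.

For the second, let $F$ have $m$ edges. Blow up each vertex $u$ to the class $\{(u,v):uv\in E(F)\}$, and pair $(u,v)$ with $(v,u)$. This matched graph has $m$ pairs, one for each edge of $F$. Suppose $X$ induces $G$ in $F$, and fix an isomorphism $G\to F[X]$. The $k$ pairs given by the image of $M$ use exactly one vertex from the class of each $u\in X$. They therefore form a copy of $(G,M)$, and this copy determines $X$. Hence $N(G,F)\le I(m)$. ∎

**Corollary 3** (hardness; [CCLY, Theorems 1.4 and 3.2]). *Let $J$ be any graph on $k$ vertices, and form $J^\circ$ by attaching a pendant edge to each vertex. Then*
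$$\frac{\operatorname{ind}(J)}{2^k\,k!}=\frac{\operatorname{eind}(J^\circ)}{|\operatorname{Aut}J^\circ|}.$$

*Proof.* Take the pendant edges as the pairs. For every graph $F$, the matched graph $F^\circ$ is acyclic, since no pair has links at both ends. It contains at least $N(J,F)$ copies of $(J^\circ,M)$.

Conversely, contract the pairs of any matched graph and merge parallel edges. Distinct copies of $(J^\circ,M)$ become distinct induced copies of $J$. Thus
$$\operatorname{ind}(J)\le\operatorname{aind}(J^\circ,M)\le k!\,c(J^\circ)\le\operatorname{ind}(J^\circ,M)\le\operatorname{ind}(J).\qquad ∎$$

## 3. Applications, and a counterexample for $P_6$

The next lemma is the iterated blow-up of [PG], used for acyclic hosts in [CCLY], with unequal part sizes allowed.

**Lemma 4.** *Let $k,r\ge2$. Let $D$ be an acyclic matched graph whose $r$ pairs have positive integer weights $w_1,\dots,w_r$. Then*
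$$c(G)\ \ge\ \frac{\sum_S\prod_{i\in S}w_i}{\left(\sum_i w_i\right)^k-\sum_i w_i^k},$$
*where $S$ ranges over the copies of $(G,M)$ in $D$.*

*Proof.* A matched graph is acyclic if and only if its pairs can be listed as $x_1y_1,x_2y_2,\dots$ with no $y_i$ linked to a later pair. Indeed, repeated leaf removal gives such a list. Conversely, the earliest pair on an alternating closed walk would have both ends linked to later pairs.

List $D$ in this way. Let $H_i$ be acyclic with $w_in$ pairs and $A(w_in)$ copies. List it too, and let $X_i$ and $Y_i$ be its sets of $x$-vertices and $y$-vertices. In the disjoint union of the $H_i$, let $X_i,Y_i$ represent the vertices $x_i,y_i$ of $D$. For each link of $D$, add all links between the two corresponding sets. Concatenating the lists of $H_1,\dots,H_r$ shows that the result is acyclic.

For any copy $S$ in $D$, choosing one pair from each $H_i$ with $i\in S$ gives a copy. Adding the copies inside the $H_i$, we get
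$$A\Big(n\sum_i w_i\Big)\ge n^k\sum_S\prod_{i\in S}w_i+\sum_iA(w_in).$$
Divide by $n^k$ and let $n\to\infty$. This gives the stated lower bound for $\lim A(n)/n^k$, which is at most $c(G)$ by Theorem 1. ∎

**Corollary 5** ([CCLY, Theorem 1.5]). *If $k\ge2$ and $M$ is the unique fractional perfect matching of $G$, then*
$$\operatorname{eind}(G)\ge\frac{|\operatorname{Aut}G|}{2^k(k^k-k)}.$$

*Proof.* Suppose $(G,M)$ has an alternating closed walk. Starting from the indicator function of $M$, subtract $\delta$ at each traversal of a pair and add $\delta$ at each traversal of a link. For small $\delta>0$ this gives a second fractional perfect matching. So $(G,M)$ is acyclic, and Lemma 4 applies with $D=(G,M)$ and all $w_i=1$. ∎

For $k=2$ this matches the trivial bound $\rho(G,m)\le\binom m2$. In particular, $P_4$ and the triangle with a pendant edge both have edge inducibility $1/4$. Together with the next result, this recovers and strengthens [CCLY, Theorem 1.6].

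**Theorem 6.** $\displaystyle \frac5{372}<\frac{37}{2751}\le\operatorname{eind}(P_6)\le\frac1{36}$.

*Proof.* Here $k=3$ and $\operatorname{eind}(P_6)=c(P_6)/4$. A copy consists of a middle pair and two outer pairs spanning exactly two links. These links join the two ends of the middle pair to different outer pairs.

Let $D$ have pairs $x_1y_1,\dots,x_5y_5$, weights $(2,4,2,5,5)$, and links
$$x_1y_2,\quad x_1y_4,\quad x_2y_3,\quad x_2y_5,\quad x_3y_4,\quad x_4x_5 .$$
No $y_i$ is linked to a later pair, so $D$ is acyclic. It contains the following copies, each written with its middle pair second.

| copy | 123 | 125 | 234 | 145 | 345 | 254 |
|---|---|---|---|---|---|---|
| product of weights | 16 | 40 | 40 | 50 | 50 | 100 |

The products sum to $296$, while $\sum w_i=18$ and $\sum w_i^3=330$. Lemma 4 gives
$$\operatorname{eind}(P_6)\ge\frac14\cdot\frac{296}{18^3-330}=\frac{37}{2751}.$$
This exceeds $5/372$, because $37\cdot372=13764>13755=5\cdot2751$.

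The upper bound is the count from [CCLY]. In a matched graph with $n$ pairs, consider a pair linked to $d$ other pairs. It is the middle pair of at most $d^2/4$ copies and an outer pair of at most $d(n-d)$ copies. Since $d^2/4+d(n-d)\le n^2/3$, we get $3I(n)\le n^3/3$. Hence $c(P_6)\le1/9$. ∎

I do not claim that the constant $37/2751$ is optimal.

## 4. Pentagons without entropy

A *pentagon* is an induced $C_5$. The following implies [CCLY, Theorem 1.8].

**Theorem 7.** *A graph with $m$ edges and $N$ pentagons satisfies $10N\le(2m)^{5/2}/16$. Hence $\operatorname{eind}(C_5)\le1/16<1/\sqrt{250}$.*

We average over the rotations of a cycle, as in [KNV] and [CCLY]. The two elementary counts behind (1) and (2) also appear in [X, Section 3].

*Proof.* Assume $N>0$. For a pentagon $C$ and a vertex $v\in C$, define two sums of degrees:

- $a(C,v)$ is the sum of $d(z)$ over all $z$ that complete the path $C-v$ to a pentagon.
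- $b(C,v)$ is the sum of $d(z)$ over all $z$ adjacent to neither end of the edge of $C$ opposite $v$.

Both sums include $d(v)$, so both are positive.

An induced $P_4$ is determined by its two end edges. In the sum below, the terms with a given path $C-v$ add up to $1$. Therefore
$$\sum_{(C,v)}\frac{d(v)}{a(C,v)}\le\frac{m^2}2.\tag{1}$$

Given $v$ and its opposite edge $xy$, a pentagon is determined by two neighbours of $v$. One is adjacent to $x$ but not $y$, and the other to $y$ but not $x$. There are at most $d(v)^2/4$ choices. So in the next sum, the terms with a given opposite edge add up to at most $1/4$, and
$$\sum_{(C,v)}\frac1{d(v)\,b(C,v)}\le\frac m4.\tag{2}$$

Now fix $C$. We claim that each vertex $z$ contributes at most $5d(z)$ to $\sum_{v\in C}\bigl(4a(C,v)+b(C,v)\bigr)$. This is clear if $z$ is counted in no $a(C,v)$. If it is counted in $a(C,v)$, then its neighbours on $C$ are the two neighbours of $v$, possibly together with $v$. This neighbourhood determines $v$, and it meets every edge of $C$ except the one opposite $v$. So $z$ contributes exactly $4d(z)+d(z)$, proving the claim.

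Since $4\sqrt{ab}\le4a+b$ and $\sum_z d(z)=2m$, the claim gives $\sum_{v\in C}\sqrt{ab}\le 5m/2$. By convexity, $\sum_{v\in C}1/\sqrt{ab}\ge10/m$. Cauchy–Schwarz, with (1) and (2), now gives
$$\frac{10N}m\le\sum_{(C,v)}\frac1{\sqrt{a(C,v)\,b(C,v)}}\le\sqrt{\frac{m^2}2\cdot\frac m4}.$$
Thus $10N\le m^{5/2}/\sqrt8=(2m)^{5/2}/16$. ∎
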